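# A short proof of the sink-popping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Cohn, Pemantle and Propp on sink popping, including the sharp constants and the equality cases. Instead of following one run of the algorithm, we count all the states that any run could reach. Every orientation occurs equally often among them in expectation. This one identity gives termination, uniformity and the exact expected number of pops at each vertex. One injection and the removal of leaves then give the bounds.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite graph on $n\ge1$ vertices in which no component is a tree. As in [3], we allow multiple edges and at most one loop per vertex. A loop is a cycle of length 1 and adds 2 to the degree. It has a single orientation, which leaves its vertex. A *leaf* is a vertex of degree 1. The *$n$-lollipop* is a path on $n$ vertices with a loop at one end, and its *tip* is the vertex farthest from the loop.

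A *sink* of an orientation is a vertex that no edge leaves. Sink-free orientations exist: in each component, orient one cycle cyclically and give every other vertex an edge pointing towards that cycle.

*Sink popping* starts from a uniformly random orientation. While there is a sink, it chooses one and *pops* it, which means that all edges at that sink are re-oriented independently and uniformly. Let $Q_v$ be the number of times $v$ is popped, and let $\tau=\sum_v Q_v$.

**Theorem (Cohn, Pemantle and Propp [3]).** *The following hold for every rule for choosing sinks.*

* **(a)** *Sink popping terminates with probability 1, and its output is uniform on the sink-free orientations of $G$.*
* **(b)** *$\mathbb E Q_v\le n-1$ for every vertex $v$, with equality if and only if $G$ is the $n$-lollipop and $v$ is its tip.*
* **(c)** *$\mathbb E\tau\le\binom n2$, with equality if and only if $G$ is the $n$-cycle or the $n$-lollipop.*

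### Previous proofs

The original proof [3] shows that the maximal popping sequences, finite or infinite, form one class under commutation. It proves uniformity by summing over such classes. For the running time it uses a coupling with subgraphs, the expected duration of gambler's ruin, and two inductions over graphs with four cases each.

The later approach is through the partial rejection sampling framework of Guo, Jerrum and Liu [6]. Let $Z$ be the number of sink-free orientations and $Z_v$ the number of orientations whose only sink is $v$. Their theory gives uniformity and the formula
$$\mathbb E Q_v=Z_v/Z,$$
whose upper-bound half goes back to Kolipaka and Szegedy [8]. By pushing the sink along a path, they deduce $\mathbb E\tau\le n(n-1)$. With a more elaborate injection, Guo and He [5] bound even the expected number of edge resamplings by $n(n-1)$. Anand et al. [1] build on this framework to obtain faster approximate algorithms when the minimum degree is at least 3.

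The simplest account of the framework that I know is Jerrum's survey [7], which calls the running-time formula "remarkably simple (though not simple to derive)". There, independence of the popping order comes from Eriksson's strong convergence theorem, and termination and uniformity are argued separately. The formula is then obtained by differentiating the Cartier–Foata generating function and applying inclusion–exclusion.

### What is new

The theorem and the formula are known. The contribution is the proof, which quotes no outside result and has two new steps.

1. **One identity for all the probability.** Termination, uniformity and $\mathbb E Q_v=Z_v/Z$ are three instances of identity (2) below, which is just linearity of expectation. No commutation classes, generating functions, inclusion–exclusion, subgraph couplings or random walks are needed.
2. **One injection for the sharp bound.** In a graph without leaves, pushing the sink along arbitrary maximal paths gives $\deg(v)Z_v\le(n-1)Z$. The factor $\deg(v)$ supplies both the constant in (c) and its equality case, so bridges and chords need no separate treatment. The Guo–He bound follows in a few more lines.

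Several ingredients are borrowed. Stacks, and the independence of exposed arrows from discarded ones, are as in Wilson [9] and [3]; see also Diaconis and Fulton [4]. Lemma 1 adapts the usual proof of the least action principle for abelian networks [2]. Pushing a sink comes from [6], and encoding an orientation together with an edge at its sink comes from [5]. The removal of leaves is a counting version of a step in [3].

## 2. Counting reachable states

Let $\Omega$ be the set of all orientations, $\Omega_0$ the set of sink-free ones, and $\Omega_v$ the set of those whose only sink is $v$. Thus $Z=|\Omega_0|\ge1$ and $Z_v=|\Omega_v|$.

Toss all coins in advance. Give each edge an infinite stack of *arrows*, each a uniformly random orientation of that edge, all independent. The top arrows form the current orientation. Popping a sink discards the top arrow of each of its edges. This realizes the algorithm under any rule.

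For $q\in\mathbb Z_{\ge0}^V$, let $X(q)$ be the orientation on top after deleting the first $q_v+q_w$ arrows from each edge $vw$. Call $q$ *reachable* if some legal sequence of pops (one that pops only sinks) pops each vertex $v$ exactly $q_v$ times. Such a sequence ends at the orientation $X(q)$. Let $R$ be the set of reachable vectors, ordered coordinatewise. It depends on the stacks but not on any rule.

An arrow can be discarded only by popping the vertex it points to. Hence, for $q\in R$ and each edge $e$ at $v$,
$$\text{exactly $q_v$ of the arrows discarded from $e$ on the way to $q$ point to $v$.}\tag{1}$$

**Lemma 1.** *Let $q,r\in R$. If $r_v\le q_v$ for every sink $v$ of $X(q)$, then $r\le q$.*

*Proof.* Suppose not. Follow a legal sequence leading to $r$, and stop just before the first pop that makes some coordinate exceed that of $q$. Say this pop is at $v$. We are then at a vector $s\le q$ with $s_v=q_v<r_v$, and $v$ is a sink of $X(s)$.

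Let $e$ be an edge at $v$. By (1), its arrow in $X(s)$ is the $(q_v+1)$st arrow in its stack that points to $v$. By (1) again, this arrow is not discarded on the way to $q$. All arrows above it are discarded, because $s\le q$. So it is also the arrow of $e$ in $X(q)$. Thus $v$ is a sink of $X(q)$ with $r_v>q_v$, a contradiction. ∎

**Proposition 2.** *With probability 1, all runs terminate, and they have the same vector $Q=(Q_v)$ of pop counts. The output $X(Q)$ is uniform on $\Omega_0$, and $\mathbb E Q_v=Z_v/Z$.*

*Proof.* For $A\subseteq\Omega$, put
$$N(A)=\#\{q\in R: X(q)\in A\}.$$
Fix a vector $q$. Whether a pop is legal is determined by the arrows it discards, so the event $\{q\in R\}$ depends only on the first $q_v+q_w$ arrows of each edge $vw$. The orientation $X(q)$ consists of the next arrows. It is therefore uniform on $\Omega$ and independent of that event. Summing over $q$ gives
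$$\mathbb E\,N(A)=c\,|A|,\qquad\text{where } c=\frac{\mathbb E|R|}{|\Omega|}\in(0,\infty].\tag{2}$$

*Termination: take $A=\Omega_0$.* By Lemma 1, a reachable $q$ with $X(q)$ sink-free is the greatest element of $R$. So $N(\Omega_0)\le1$, and (2) gives $c\le 1/Z$. Hence $R$ is almost surely finite. A run never repeats a vector, so every run then terminates, necessarily at the greatest element $Q$ of $R$. It follows that $N(\Omega_0)=1$ almost surely, and so $c=1/Z$.

*Uniformity: take $A=\{\eta\}$ with $\eta\in\Omega_0$.* Then $\mathbb P(X(Q)=\eta)=\mathbb E\,N(\{\eta\})=1/Z$.

*Pop counts: take $A=\Omega_v$.* It suffices to show that $N(\Omega_v)=Q_v$. Consider a run that pops $v$ only when $v$ is the only sink. Just before its pops of $v$, it visits vectors $q$ with $X(q)\in\Omega_v$, one for each value $q_v=0,\dots,Q_v-1$. There are no other such vectors in $R$. Indeed, any such vector has $q_v<Q_v$, since $v$ can be popped again, and two such vectors with the same $v$-coordinate are equal by Lemma 1. ∎

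This proves (a), and it reduces (b) and (c) to statements about the numbers $Z_v/Z$.

## 3. Counting orientations with one sink

**Lemma 3.** *If $G$ has no leaf, then $\deg(v)\,Z_v\le(n-1)Z$ for every vertex $v$.*

*Proof.* We may assume that $v$ has no loop, since otherwise $Z_v=0$. For each edge $e$ at $v$, fix a simple path $v=v_0,v_1,\dots,v_t$, with edges $e_1=e,e_2,\dots,e_t$, that cannot be extended beyond $v_t$. Since $v_t$ is not a leaf, it has an edge $f\ne e_t$. This is not an edge of the path, but by maximality its ends lie on the path.

Given $\sigma\in\Omega_v$ and $e$, reverse $e_1,e_2,\dots$ in turn, stopping as soon as there is no sink. Reversing an edge at the only sink leaves no sink except possibly at the other end of that edge. So after $i$ reversals the only possible sink is $v_i$. The tail of $f$ is one of the $v_i$, and it is never a sink because $f$ is never reversed. Hence we stop after $k$ reversals, with $1\le k\le t\le n-1$, at some $\eta\in\Omega_0$.

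The only edge leaving $v$ in $\eta$ is $e$. So $\eta$ determines $e$ and its path, and then $k$ determines $\sigma$. Thus $(\sigma,e)\mapsto(\eta,k)$ is injective. ∎

**Proof of (b) and (c).** We use induction on $n$. If $n=1$, then $G$ is a single loop, which is both the 1-cycle and the 1-lollipop, and $\tau=0$. Let $n\ge2$.

*Case 1: $G$ has no leaf.* Then $G$ is not a lollipop, and every degree is at least 2. Proposition 2 and Lemma 3 give
$$\mathbb E Q_v\le\frac{n-1}{\deg(v)}\le\frac{n-1}2 .$$
This proves (b), with strict inequality, and summing over $v$ gives the bound in (c).

Equality in (c) requires every degree to be 2, so that every component is a cycle. If the component of $v$ is an $\ell$-cycle, then $Z_v/Z=(\ell-1)/2$. This is clear for $\ell=1$. For $\ell\ge2$, the cycle has two sink-free orientations, and it has $\ell-1$ orientations whose only sink is $v$, one for each position of the unique source. The other components contribute the same factor to $Z_v$ and to $Z$. So equality holds in (c) exactly when $G$ is the $n$-cycle.

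*Case 2: $G$ has a leaf $u$.* Then $G$ is not a cycle. Let $w$ be the neighbour of $u$, and let $H=G-u$, which again has no tree component.

An orientation of $G$ with $u\to w$ has the same sinks as its restriction to $H$, and an orientation with $w\to u$ has a sink at $u$. So $Z$, and $Z_v$ for each $v\ne u$, are the same for $G$ as for $H$. Moreover, $u$ is the only sink exactly when $w\to u$ and the restriction to $H$ has no sink other than possibly $w$. Hence $Z_u=Z+Z_w$.

By Proposition 2 and the induction hypothesis,
$$\mathbb E Q_v\le n-2\quad(v\ne u),\qquad\quad \mathbb E Q_u=1+\mathbb E Q_w\le n-1 .$$
The last inequality is an equality exactly when $H$ is a lollipop with tip $w$, that is, when $G$ is a lollipop with tip $u$. This proves (b). Finally,
$$\mathbb E\tau=\sum_{v\ne u}\mathbb E Q_v+\mathbb E Q_u\le\binom{n-1}2+(n-1)=\binom n2 .$$
Equality forces $\mathbb E Q_u=n-1$, so $G$ is the $n$-lollipop. Conversely, if $G$ is the $n$-lollipop, then $H$ is the $(n-1)$-lollipop and both terms attain their bounds. This proves (c), and with it the theorem. ∎

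## 4. A by-product

The same two cases give the bound of Guo and He on the number of edge resamplings.

**Corollary ([5]).** $\ \sum_v\deg(v)\,\mathbb E Q_v\le n(n-1)$.

*Proof.* If $G$ has no leaf, sum Lemma 3 over $v$. Otherwise, in the notation of Case 2, the sum for $G$ exceeds the sum for $H$ by $\mathbb E Q_u+\mathbb E Q_w\le2(n-1)$. By induction it is at most $(n-1)(n-2)+2(n-1)=n(n-1)$. ∎
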